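\documentclass[reqno,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\uu}{\bm{u}}
\newcommand{\ff}{\bm{f}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{hyp}[theo]{Hypothesis}
\theoremstyle{definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of $L^p$ maximal regularity]{A short proof of $L^p$ maximal
regularity for vector-valued Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $L^p$-maximal inequalities of Addona, Leone, Lorenzi
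and Rhandi for the operator $-\Delta+V$, where $V$ is a matrix-valued potential
with comparable eigenvalues, the smallest of which satisfies a reverse H\"older
inequality when $p>1$. We do not use the scalar theorem of Shen and of Auscher
and Ben Ali, which is reproved as a special case. The key step is a pointwise
bound for a scalar dual problem, obtained from a single test function on a ball
where the averages of the solution are decreasing. The potential may be complex
and nonsymmetric. The generation result and the description of the domain are
also recovered.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short and direct proof of the maximal
inequality
\begin{equation}\label{eq:main}
\|\Delta\uu\|_p+\|V\uu\|_p\le C_p\|{-\Delta\uu}+V\uu\|_p,
\qquad \uu\in C_c^\infty(\R^d,\CC^m).
\end{equation}
Addona, Leone, Lorenzi and Rhandi \cite[Theorems 5.11 and 6.5]{ALLR} proved it for
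real, symmetric, nonnegative definite potentials with locally integrable entries,
comparable eigenvalues and nonpositive off-diagonal terms. It holds for $p=1$ and,
if the minimal eigenvalue $\lambda_V$ lies in the reverse H\"older class $B_q$, for
$1<p<r$, where $r>q$ if $q<\infty$ and $r=\infty$ otherwise. We obtain this whole
range, in every dimension, in Theorems \ref{thm:L1} and \ref{thm:Lp}. The generation
theorem \cite[Theorem 7.2]{ALLR} then follows, see Theorem \ref{thm:gen}.

In the scalar case, \eqref{eq:main} was proved by Shen \cite{Shen} for $d\ge3$ and
$q\ge d/2$, by estimating the fundamental solution, and by Auscher and Ben Ali
\cite{AB} for all $d\ge1$ and $q>1$. The proof in \cite{AB} has four parts. A
homogeneous inverse of $-\Delta+V$ is constructed by means of a Fefferman--Phong
inequality. This inverse is extended to $L^1$. A weighted mean value inequality
for subharmonic functions yields reverse H\"older estimates for local solutions.
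Finally, these estimates are inserted in a boundedness criterion of Auscher and
Martell \cite{AM}, which rests on a good-$\lambda$ inequality. The paper \cite{ALLR}
carries out the four parts for systems, using truncations of $V$ which keep the
resolvent positive.

The closest later work is that of Addona, Leone, Lorenzi, Ouhabaz and Rhandi
\cite{ALLOR}. They remove the sign condition, and allow magnetic fields, by
dominating the vector-valued semigroup with the one generated by
$\Delta-\lambda_V$. A domination argument disposes of the vector-valued aspects of
the problem, but it leaves the scalar inequality to be proved, and for $p>1$ this
is where the difficulty lies.

We also compare the system with $-\Delta+w$, where $w=\lambda_V$. For this, Kato's
computation \cite{Kato72} on smooth functions is enough. Our contribution is the
proof of the scalar inequality. By duality, one has to bound a solution $\varphi$ of
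$-\Delta\varphi+w\varphi=wh$ in terms of $h\ge0$. Given a point $x$, we enlarge a ball
centered at $x$ until the average of $\varphi$ first drops to $\varphi(x)/2$. At that
radius the average has nonpositive derivative. This says exactly that the term
$-\Delta\varphi$ can be discarded when the equation is tested against a paraboloid
supported in the ball. What remains contains no derivatives, and H\"older's
inequality turns it into a pointwise bound by maximal functions.

This argument replaces all four parts described above. Besides basic facts on
Sobolev spaces, it needs the Hardy--Littlewood maximal theorem and two textbook
properties of reverse H\"older weights, all of which are also used in \cite{AB}.
The choice of the radius is a continuous form of the Calder\'on--Zygmund stopping
rule, and the formula for the derivative of the averages is the classical one
behind the mean value property. The Muckenhoupt condition serves, as in
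\cite[Lemma 5.2]{AB}, to compare weighted and unweighted averages. To our knowledge,
the way these ideas are combined in Lemma \ref{lem:key} is new.

\subsection*{Organization of the paper}
Section \ref{sec:hyp} contains the hypothesis on $V$. In Section \ref{sec:L1} we reduce
the system to a scalar differential inequality, whose integral is the
$L^1$-maximal inequality. In Section \ref{sec:Lp} we prove the pointwise bound and
complete the proof of \eqref{eq:main}. Section \ref{sec:gen} deals with the semigroup
and the domain of its generator, and Section \ref{sec:exa} gives an example.

\subsection*{Notation}
We write $\langle\cdot,\cdot\rangle$ for the Hermitian product, linear in the first
argument, and $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm
of a matrix. Thus $\|\uu\|$ is a scalar function, whereas $\|\uu\|_p$ is the norm of
$\uu$ in $L^p(\R^d,\CC^m)$. The exponent conjugate to $p$ is $p'$. When the target
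space is omitted, functions are real-valued. $L^\infty_c(\R^d)$ consists of the
bounded measurable functions with compact support, and
$X=H^1(\R^d)\cap L^\infty_c(\R^d)$. The open ball with center $x$ and radius $t$ is
$B(x,t)$, and $\av_E(f)=|E|^{-1}\int_Ef\,dx$.

For $1<q\le\infty$, we write $w\in B_q$ if $w\in L^q_{\rm loc}(\R^d)$, $w>0$ almost
everywhere and $(\av_Q(w^q))^{1/q}\le c\av_Q(w)$ for some $c$ and all cubes $Q$. If
$q=\infty$, the left-hand side means the essential supremum of $w$ on $Q$. The
least such $c$ is the $B_q$ constant of $w$.

\section{Main assumptions}\label{sec:hyp}

For $V:\R^d\to\CC^{m\times m}$, we set
$\lambda_V(x)=\min_{\|\xi\|=1}\re\langle V(x)\xi,\xi\rangle$. The following condition is
in force throughout.

\begin{hyp}\label{hyp}
The entries of $V$ are locally integrable, and there is $\kappa\ge1$ such that
$\|V(x)\|\le\kappa\lambda_V(x)$ for almost every $x\in\R^d$.
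\end{hyp}

In particular, $0\le\lambda_V\le\|V\|$, so that $\lambda_V\in L^1_{\rm loc}(\R^d)$. If $V(x)$
is real, symmetric and nonnegative definite, then $\lambda_V(x)$ and $\|V(x)\|$ are its
smallest and largest eigenvalues. Hence Hypotheses 2.1 and 2.2 of \cite{ALLR} imply
ours.

\section{\texorpdfstring{$L^1$}{L1}-maximal inequalities}\label{sec:L1}

For $\uu:\R^d\to\CC^m$ and $\eps>0$, we set $u_\eps=(\|\uu\|^2+\eps^2)^{1/2}$. The next
lemma is the smooth case of Kato's inequality, see \cite{Kato72} and
\cite[Lemma 5.1]{ALLR}.

\begin{lemma}\label{lem:kato}
Let $\uu\in C_c^\infty(\R^d,\CC^m)$ and $\ff=-\Delta\uu+V\uu$. Then $v_\eps=u_\eps-\eps$ is a
nonnegative function in $C_c^\infty(\R^d)$, it tends pointwise to $\|\uu\|$ as
$\eps\to0$, and
\begin{equation}\label{eq:scalar}
-\Delta v_\eps+\lambda_Vv_\eps\le\|\ff\|\qquad\text{almost everywhere in }\R^d.
\end{equation}
\end{lemma}

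\begin{proof}
Only \eqref{eq:scalar} needs a proof. Differentiating $u_\eps^2$, we find
\begin{equation}\label{eq:grad}
u_\eps\partial_ku_\eps=\re\langle\partial_k\uu,\uu\rangle,\qquad k=1,\dots,d,
\end{equation}
so that $|\partial_ku_\eps|\le\|\partial_k\uu\|$. A second differentiation gives
\begin{equation}\label{eq:kato}
\Delta u_\eps=\frac{\re\langle\Delta\uu,\uu\rangle}{u_\eps}
+\sum_{k=1}^d\frac{\|\partial_k\uu\|^2-|\partial_ku_\eps|^2}{u_\eps}
\ge\frac{\re\langle\Delta\uu,\uu\rangle}{u_\eps}.
\end{equation}
Now $\re\langle\Delta\uu,\uu\rangle\ge\lambda_V\|\uu\|^2-\|\ff\|\|\uu\|$. Since
$\|\uu\|^2=v_\eps(u_\eps+\eps)\ge v_\eps u_\eps$ and $\|\uu\|\le u_\eps$, we get
$\Delta v_\eps=\Delta u_\eps\ge\lambda_Vv_\eps-\|\ff\|$.
\end{proof}

\begin{theo}\label{thm:L1}
Estimate \eqref{eq:main} holds for $p=1$, with $C_1=1+2\kappa$.
\end{theo}

\begin{proof}
The integral of $\Delta v_\eps$ is zero, so \eqref{eq:scalar} gives
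$\|\lambda_Vv_\eps\|_1\le\|\ff\|_1$. By Fatou's lemma,
$\|V\uu\|_1\le\kappa\|\lambda_V\uu\|_1\le\kappa\|\ff\|_1$. As $\Delta\uu=V\uu-\ff$, the
assertion follows.
\end{proof}

\section{The \texorpdfstring{$L^p$}{Lp} estimates}\label{sec:Lp}

For $s\in[1,\infty)$, let $M_sf(x)=\sup_{t>0}(\av_{B(x,t)}(|f|^s))^{1/s}$. We use three
classical results.
\begin{enumerate}[\rm (a)]
\item If $s<t<\infty$, then $\|M_sf\|_t\le c(d,s,t)\|f\|_t$. This is the
Hardy--Littlewood maximal theorem \cite[Chapter I]{Stein}, applied to $|f|^s$.
\item If $w\in B_q$ and $q<\infty$, then $w\in B_r$ for some $r>q$. This is Gehring's
lemma \cite{Gehring}.
\item If $w\in B_q$, then $w$ is a Muckenhoupt weight: there are $\delta,c>0$ such that
$\av_Q(w)\,(\av_Q(w^{-\delta}))^{1/\delta}\le c$ for all cubes $Q$. See \cite{CF} or
\cite[Chapter V, Section 5]{Stein}.
\end{enumerate}
The exponents and constants in (b) and (c) depend only on $d$, $q$ and the $B_q$
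constant of $w$.

In the next two statements we fix $r\in(1,\infty)$ and $w\in B_r$, and we set $s=r'$.
By Jensen's inequality, (c) remains true if $\delta$ is decreased, so we take
$\delta\in(0,1)$. Every ball lies in a cube of comparable measure. Therefore (c) and
the $B_r$ condition give a constant $c_0$ such that
\begin{equation}\label{eq:weight}
(\av_B(w^r))^{1/r}(\av_B(w^{-\delta}))^{1/\delta}\le c_0\qquad\text{for every ball }B.
\end{equation}

The following lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
Let $h\in L^\infty_c(\R^d)$ and $\varphi\in X$ be nonnegative, and assume that
\begin{equation}\label{eq:sub}
\int_{\R^d}\big(\langle\nabla\varphi,\nabla\eta\rangle+w(\varphi-h)\eta\big)\,dy\le0
\qquad\text{for every nonnegative }\eta\in X.
\end{equation}
Then, with $\theta=\delta/(\delta+2r)$ and $C=C(d,r,\delta,c_0)$,
\begin{equation}\label{eq:pointwise}
\varphi\le C\,(M_sh)^\theta(M_s\varphi)^{1-\theta}\qquad\text{almost everywhere in }\R^d.
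\end{equation}
\end{lemma}

\begin{proof}
It suffices to consider a Lebesgue point $x$ of $\varphi$ with $\varphi(x)>0$.

{\em Step 1.} We first choose a ball. The function $a(t)=\av_{B(x,t)}(\varphi)$ belongs
to $C^1((0,\infty))$, and
\begin{equation}\label{eq:derivative}
a'(t)=\frac1{t\,|B(x,t)|}\int_{B(x,t)}\langle\nabla\varphi(y),y-x\rangle\,dy.
\end{equation}
For smooth $\varphi$, this follows by differentiating the average of
$z\mapsto\varphi(x+tz)$ over $B(0,1)$. Under approximation in $H^1(\R^d)$, both $a$ and
the right-hand side of \eqref{eq:derivative} converge locally uniformly in
$(0,\infty)$, which gives the general case.

We have $a(t)\to\varphi(x)$ as $t\to0$ and $a(t)\to0$ as $t\to\infty$. So there is a
smallest $\rho>0$ with $a(\rho)=\varphi(x)/2$, and necessarily $a'(\rho)\le0$. We set
$B=B(x,\rho)$.

{\em Step 2.} Next, we test \eqref{eq:sub} with
$\eta(y)=\max\{1-\rho^{-2}\|y-x\|^2,0\}$. Its gradient equals $-2\rho^{-2}(y-x)$ in $B$
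and vanishes outside. By \eqref{eq:derivative},
\[
\int_{\R^d}\langle\nabla\varphi,\nabla\eta\rangle\,dy=-\frac{2|B|}{\rho}\,a'(\rho)\ge0.
\]
We can thus drop this term from \eqref{eq:sub}. Since $\eta\le1$, we obtain
\begin{equation}\label{eq:average}
\av_B(\eta w\varphi)\le\av_B(wh)\le(\av_B(w^r))^{1/r}M_sh(x).
\end{equation}

{\em Step 3.} Finally, we remove the factor $\eta w$. Almost everywhere in $B$,
\[
\varphi=(\eta w\varphi)^\theta\,w^{-\theta}\,\eta^{-\theta}\,\varphi^{1-\theta},
\qquad\text{and}\qquad
\theta+\frac\theta\delta+\frac\theta\delta+\frac{1-\theta}s=1,
\]
because $2\theta/\delta=(1-\theta)/r$. H\"older's inequality, followed by
\eqref{eq:average} and \eqref{eq:weight}, gives
\begin{align*}
\frac{\varphi(x)}2=\av_B(\varphi)
&\le\Big[\av_B(\eta w\varphi)\,(\av_B(w^{-\delta}))^{\frac1\delta}
(\av_B(\eta^{-\delta}))^{\frac1\delta}\Big]^\theta(\av_B(\varphi^s))^{\frac{1-\theta}s}\\
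&\le\Big[c_0\,(\av_B(\eta^{-\delta}))^{\frac1\delta}M_sh(x)\Big]^\theta
(M_s\varphi(x))^{1-\theta}.
\end{align*}
As $\av_B(\eta^{-\delta})=d\int_0^1(1-t^2)^{-\delta}t^{d-1}dt\le d/(1-\delta)$, this is
\eqref{eq:pointwise}.
\end{proof}

The scalar estimate now follows by duality.

\begin{prop}\label{prop:scalar}
Let $1<p<r$. There is $K=K(d,p,r,\delta,c_0)$ such that $\|wv\|_p\le K\|g\|_p$ whenever
$0\le v\in C_c^\infty(\R^d)$, $g\in L^p(\R^d)$ and $-\Delta v+wv\le g$ almost everywhere.
\end{prop}

\begin{proof}
We fix a nonnegative $h\in L^\infty_c(\R^d)$ and a ball $\Omega$ containing the support
of $v$.

{\em Step 1.} We solve the dual problem by the Dirichlet principle. Set
\[
J(\psi)=\int_{\R^d}\big(\|\nabla\psi\|^2+w(\psi-h)^2\big)\,dx,\qquad\psi\in X,
\]
and let $X_\Omega$ consist of the functions in $X$ which vanish almost everywhere
outside $\Omega$. Replacing $\psi$ with $\max\{\psi,0\}$ or with $\min\{\psi,\|h\|_\infty\}$
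does not increase $J$. Hence $J$ has a minimizing sequence in $X_\Omega$ with values
in $[0,\|h\|_\infty]$. This sequence is bounded in $H^1(\R^d)$. By Rellich's theorem,
a subsequence converges weakly in $H^1(\R^d)$ and almost everywhere to a
nonnegative $\varphi\in X_\Omega$. By weak lower semicontinuity and Fatou's lemma,
$\varphi$ minimizes $J$ on $X_\Omega$.

If $0\le\eta\in X$ and $t>0$, then $\max\{\varphi-t\eta,0\}\in X_\Omega$, whatever the support
of $\eta$. Consequently,
\[
J(\varphi)\le J(\max\{\varphi-t\eta,0\})\le J(\varphi-t\eta).
\]
Expanding the last term, dividing by $t$ and letting $t\to0$, we get \eqref{eq:sub}.

{\em Step 2.} Since $p'>s$, Lemma \ref{lem:key}, H\"older's inequality and (a) give
\[
\|\varphi\|_{p'}\le C\|M_sh\|_{p'}^\theta\|M_s\varphi\|_{p'}^{1-\theta}
\le C'\|h\|_{p'}^\theta\|\varphi\|_{p'}^{1-\theta},
\]
where $C'$ does not depend on $h$ or $\Omega$. The norm $\|\varphi\|_{p'}$ is finite because
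$\varphi\in L^\infty_c(\R^d)$. So $\|\varphi\|_{p'}\le K\|h\|_{p'}$, with $K=(C')^{1/\theta}$.

As $v\in X_\Omega$, the derivative of $t\mapsto J(\varphi+tv)$ vanishes at $t=0$. Recalling
that $\varphi\ge0$, we conclude that
\begin{align*}
\int_{\R^d}wvh\,dx
&=\int_{\R^d}\big(\langle\nabla\varphi,\nabla v\rangle+w\varphi v\big)\,dx
=\int_{\R^d}\varphi\,(-\Delta v+wv)\,dx\\
&\le\int_{\R^d}\varphi g\,dx\le K\|h\|_{p'}\|g\|_p.
\end{align*}
It remains to take the supremum over all nonnegative $h\in L^\infty_c(\R^d)$ with
$\|h\|_{p'}\le1$.
\end{proof}

We can now prove the main result.

\begin{theo}\label{thm:Lp}
Assume Hypothesis $\ref{hyp}$, and let $\lambda_V\in B_q$ with $1<q\le\infty$. If
$q<\infty$, there is $r>q$ such that \eqref{eq:main} holds for every $p\in(1,r)$. If
$q=\infty$, then \eqref{eq:main} holds for every $p\in(1,\infty)$. The exponent $r$ depends
only on $d$, $q$ and the $B_q$ constant of $\lambda_V$, and $C_p$ depends only on these
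quantities, $p$ and $\kappa$.
\end{theo}

\begin{proof}
If $q<\infty$, we take $r$ from (b). If $q=\infty$, we take $r=p+1$. In both cases
$\lambda_V\in B_r$ and $1<p<r$. Let $\uu$, $\ff$ and $v_\eps$ be as in Lemma \ref{lem:kato}.
Since $\|V\|\le\kappa\lambda_V\in L^r_{\rm loc}(\R^d)$, we have $\ff\in L^p(\R^d,\CC^m)$. By
\eqref{eq:scalar}, Proposition \ref{prop:scalar} applies with $w=\lambda_V$, $v=v_\eps$ and
$g=\|\ff\|$. Fatou's lemma then yields
\[
\|V\uu\|_p\le\kappa\|\lambda_V\uu\|_p\le\kappa\liminf_{\eps\to0}\|\lambda_Vv_\eps\|_p
\le\kappa K\|\ff\|_p.
\]
As $\Delta\uu=V\uu-\ff$, estimate \eqref{eq:main} follows with $C_p=1+2\kappa K$.
\end{proof}

\section{Generation results}\label{sec:gen}

The passage from \eqref{eq:main} to the semigroup follows Kato's method
\cite{Kato86}, as in \cite[Section 7]{ALLR}. We include it for completeness. For
$p\in[1,\infty]$, let
\[
D_{p,\max}=\{\uu\in L^p(\R^d,\CC^m):V\uu\in L^1_{\rm loc}(\R^d,\CC^m),\
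\Delta\uu-V\uu\in L^p(\R^d,\CC^m)\},
\]
and let $A_p$ be the operator $-\Delta+V$ with domain
\[
D(A_p)=\{\uu\in L^p(\R^d,\CC^m):\Delta\uu,\,V\uu\in L^p(\R^d,\CC^m)\}\subseteq D_{p,\max}.
\]

\begin{lemma}\label{lem:resolvent}
If $p\in[1,\infty]$, $\mu>0$ and $\uu\in D_{p,\max}$, then
$\mu\|\uu\|_p\le\|\mu\uu-\Delta\uu+V\uu\|_p$.
\end{lemma}

\begin{proof}
Set $\ff=\mu\uu-\Delta\uu+V\uu$, and note that $\Delta\uu$ is locally integrable. The
inequality $\Delta u_\eps\ge\re\langle\Delta\uu,\uu/u_\eps\rangle$ in \eqref{eq:kato} holds for
all smooth functions, hence for the mollifications of $\uu$. These converge to $\uu$
almost everywhere and, together with their Laplacians, in $L^1_{\rm loc}$. As the
factor $\uu/u_\eps$ always has norm at most $1$, the inequality holds for $\uu$ in the
sense of distributions. We use
$\re\langle\Delta\uu,\uu\rangle\ge\mu\|\uu\|^2-\|\ff\|\|\uu\|$ and let $\eps\to0$ to get
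\[
\int_{\R^d}\|\uu\|(\mu\psi-\Delta\psi)\,dx\le\int_{\R^d}\|\ff\|\psi\,dx
\]
for every nonnegative $\psi\in C_c^\infty(\R^d)$. By a cut-off argument, the same holds
for every nonnegative Schwartz function $\psi$.

The convolution kernel $G$ of $(\mu-\Delta)^{-1}$ is nonnegative and even, with
integral $1/\mu$. Choosing $\psi=G*\zeta$, with $0\le\zeta\in C_c^\infty(\R^d)$ arbitrary, we
find that $\|\uu\|\le G*\|\ff\|$ almost everywhere. Young's inequality completes the
proof.
\end{proof}

\begin{theo}\label{thm:gen}
Assume Hypothesis $\ref{hyp}$ and let $p\in[1,\infty)$. If $p>1$, assume also that
$\lambda_V\in B_p$. Then $D(A_p)=D_{p,\max}$, the space $C_c^\infty(\R^d,\CC^m)$ is a core for
$A_p$, and $-A_p$ generates a strongly continuous contraction semigroup on
$L^p(\R^d,\CC^m)$. The semigroup is analytic if $p>1$. If $p\ge2$, the local
integrability of $V\uu$ can be omitted from the definition of $D_{p,\max}$.
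\end{theo}

\begin{proof}
We have $\|V\|\in L^p_{\rm loc}(\R^d)$. This shows that $C_c^\infty(\R^d,\CC^m)\subset D(A_p)$
and, by H\"older's inequality, it proves the last assertion. We divide the rest of
the proof into two steps.

{\em Step 1.} We fix $\mu>0$ and show that $\mu+A_p$ is surjective. Suppose that
$\bm z\in L^{p'}(\R^d,\CC^m)$ annihilates $(\mu+A_p)(C_c^\infty(\R^d,\CC^m))$. Then $V^*\bm z$
is locally integrable and $\mu\bm z-\Delta\bm z+V^*\bm z=\bm0$. Since $V^*$ also satisfies
Hypothesis \ref{hyp}, Lemma \ref{lem:resolvent} gives $\bm z=\bm0$.

Thus, for every $\ff\in L^p(\R^d,\CC^m)$, there are $\uu_n\in C_c^\infty(\R^d,\CC^m)$ with
$(\mu+A_p)\uu_n\to\ff$ in $L^p$. By Lemma \ref{lem:resolvent}, $(\uu_n)$ is a Cauchy
sequence in $L^p$. So is $(A_p\uu_n)$ and, by \eqref{eq:main}, so are $(\Delta\uu_n)$ and
$(V\uu_n)$. The limit $\uu$ of $(\uu_n)$ therefore belongs to $D(A_p)$, and
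$(\mu+A_p)\uu=\ff$.

By Lemma \ref{lem:resolvent}, $\mu-\Delta+V$ is injective on $D_{p,\max}$. Hence every
element of $D_{p,\max}$ is one of the limits just constructed. This proves the
equality of the domains and the core property. The same lemma shows that
$(\mu+A_p)^{-1}$ has norm at most $1/\mu$, and the Hille--Yosida theorem applies.

{\em Step 2.} Let $p>1$. We use the following criterion, see
\cite[Chapter I, Section 5]{Goldstein}. The contraction semigroup generated by $-A_p$
is analytic if, for some $c>0$ and every $\uu\in D(A_p)$,
\begin{equation}\label{eq:sector}
\int_{\R^d}\langle A_p\uu,\uu\rangle\|\uu\|^{p-2}dx\in
\Sigma:=\{z\in\CC:|\im z|\le c\re z\},
\end{equation}
where the integrand is zero on $\{\uu=\bm0\}$. The map $\uu\mapsto\|\uu\|^{p-2}\uu$ is
continuous from $L^p$ to $L^{p'}$, so we may assume that $\uu\in C_c^\infty(\R^d,\CC^m)$.
Set $z_k=\langle\partial_k\uu,\uu\rangle/u_\eps$. Integrating by parts and using
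\eqref{eq:grad}, we get
\[
\int_{\R^d}\langle A_p\uu,\uu\rangle u_\eps^{p-2}dx
=\int_{\R^d}\bigg(\langle V\uu,\uu\rangle
+\sum_{k=1}^d\big(\|\partial_k\uu\|^2+(p-2)z_k\re z_k\big)\bigg)u_\eps^{p-2}dx.
\]
Since $|z_k|\le\|\partial_k\uu\|$, the $k$-th term of the sum has real part at least
$\min\{1,p-1\}\|\partial_k\uu\|^2$, and its imaginary part has modulus at most
$|p-2|\|\partial_k\uu\|^2$. Moreover,
$|\langle V\uu,\uu\rangle|\le\kappa\re\langle V\uu,\uu\rangle$. Hence the integral lies in the
closed convex cone $\Sigma$, with $c=\kappa+|p-2|/\min\{1,p-1\}$. Letting $\eps\to0$, we
obtain \eqref{eq:sector} by dominated convergence.
\end{proof}

\begin{rem}
For $p>1$, the Calder\'on--Zygmund estimate for the Laplacian identifies $D(A_p)$
with $\{\uu\in W^{2,p}(\R^d,\CC^m):V\uu\in L^p(\R^d,\CC^m)\}$. If $V$ is real, then $A_p$
commutes with complex conjugation. The semigroup then leaves invariant
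$L^p(\R^d,\R^m)$, which is the space considered in \cite{ALLR}.
\end{rem}

\section{An example}\label{sec:exa}

The examples in \cite[Section 8]{ALLR} satisfy our assumptions. The following one
need not be real or symmetric.

\begin{exa}
Let $1<q<\infty$, $0<\alpha<d/q$ and $\beta>0$. The powers $\|x\|^{-\alpha}$ and
$\|x\|^\beta$ belong to $B_q$, and by Minkowski's inequality so does their sum $w$. Given
measurable functions $b_1,b_2:\R^d\to\CC$ of modulus at most $1$, we set
\[
V=w\begin{pmatrix}2&b_1\\ b_2&2\end{pmatrix}.
\]
The off-diagonal part of $V$ has norm at most $w$, so that
$w\le\lambda_V\le\|V\|\le3w$. Hence Hypothesis \ref{hyp} holds with $\kappa=3$, and
$\lambda_V\in B_q$. Estimate \eqref{eq:main} and Theorem \ref{thm:gen} therefore hold for
every $p\in[1,q]$.
\end{exa}

\end{document}
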